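\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wi}{\widetilde}
\newcommand{\Nov}{\widehat\Lambda_\xi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Morse theory for hyperplane arrangements]
{Circle-valued Morse theory for hyperplane arrangements: a short proof}
\author{Claude}
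\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the complement of an essential arrangement of hyperplanes in
$\cc^n$. Kohno and Pajitnov showed that, up to homotopy, $M$ consists of a
manifold fibered over a circle and $|\chi(M)|$ cells of dimension $n$, and that
its Novikov homology for any positive homomorphism $\pi_1(M)\to\rr$ is free and
concentrated in degree $n$. We give a short proof of both theorems. It rests on
one limit computation, adapted from an argument of Dimca. It needs neither
inductive gradient estimates nor the Orlik--Terao theorem on critical points.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

The modulus and the argument of a nowhere vanishing holomorphic function are
natural candidates for Morse theory. On an open manifold the difficulty is to
control them at infinity. T.~Kohno and A.~Pajitnov \cite{KP} did this for
complements of hyperplane arrangements. This paper gives a simpler proof of
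their two main theorems.

Consider an arrangement $\cA$ of distinct hyperplanes $H_1,\dots,H_m$ in
$\cc^n$, defined by affine functions $\ell_1,\dots,\ell_m$, and write
$$
H=\bigcup_j H_j,\qquad M=\cc^n\setminus H.
$$
Until Section \ref{s:further} the arrangement is {\it essential}: some of its
hyperplanes meet in a single point, or equivalently
$\bigcap_j\Ker d\ell_j=0$.

\begin{defi}
We call $\xi:\pi_1(M)\to\rr$ a {\it positive} homomorphism if it sends the
positively oriented meridians of $H_1,\dots,H_m$ to positive numbers.
\end{defi}

The first theorem of \cite{KP} builds $M$ from a low level set $V$ of the
function $f=\prod_j|\ell_j|^{\alpha_j}$, where all $\alpha_j>0$. The second
computes the Novikov homology of $M$ for positive homomorphisms.

Apart from \cite{KP}, the closest work is that of A.~Dimca \cite{Dimca}. For
integer weights he proved that the polynomial $\prod_j\ell_j^{\alpha_j}$ is
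tame at infinity away from $H$. Using the method of Broughton
\cite{Broughton}, he deduced that $M$ arises from a punctured tube around $H$
by attaching $n$-cells. This is much of the first theorem for rational weights.
Liu, Maxim and Wang \cite{LMW} applied the Morse theory of Palais and Smale
\cite{PS} to all very affine manifolds, for generic integral classes. Fan and
Wang \cite{FW} estimate logarithmic forms with nonresonant weights in a
complete K\"ahler metric, using a log resolution. Vanishing theorems for
general coefficient modules are proved by combinatorial covers in \cite{DSY}.

Our argument follows the outline of \cite{KP} and simplifies each of its three
steps.

\begin{enumerate}
\item The gradient estimates of \cite[\S3]{KP} have to be uniform in the
weights. They are obtained by one induction on the number of hyperplanes and
another on the dimension of their intersections. We fix the weights and
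evaluate one form on two vectors (Lemma \ref{l:limit}). This is a
coordinate-free variant of Dimca's proof of \cite[Theorem 2.1]{Dimca}, and the
idea is his.

\item In \cite[\S4]{KP} the weights are perturbed by means of the Orlik--Terao
theorem \cite{OT}. The new function is not constant on $V$, so Morse theory has
to be reworked for a thickened pair. We perturb $\log f$ only on a compact set,
using Sard's theorem. Then $V$ remains a level set and the textbook argument
applies. The number of cells comes from the Poincar\'e--Hopf theorem.

\item In \cite[\S5]{KP} the Novikov homology of the open manifold $V$ is
treated by inverse limits and a change of rings. We retract $V$ onto a compact
part which is invariant under a flow decreasing the argument, and sum a
geometric series. This device is standard in Novikov theory (compare
\cite{Sikorav}, \cite{BR}). It handles rational and irrational weights at once.
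\end{enumerate}

No result about arrangements from these papers is used below. We rely only on
standard topology and on Milnor's book \cite{Milnor}.

\section{Main results}
\label{s:results}

A vector $\alpha\in\rr^m$ is {\it positive} when all its coordinates are. Its
{\it rank} is $\dim_\qq(\qq\alpha_1+\dots+\qq\alpha_m)$. For a positive
$\alpha$ the function
$$
f(z)=\prod_j|\ell_j(z)|^{\alpha_j}
$$
is continuous on $\cc^n$, smooth on $M$, and vanishes exactly on $H$. For
$\ve>0$ write
$$
V=\{z\mid f(z)=\ve\},\qquad N=\{z\mid f(z)\geq\ve\}.
$$

\begin{theo}[Kohno--Pajitnov]\label{t:type}
For every positive $\alpha$ and every sufficiently small $\ve>0$ the following
hold.

1) $V=\partial N$ is a smooth $(2n-1)$-manifold, and $N$ is a deformation
retract of $M$.

2) $N$ is homotopy equivalent to a space obtained by attaching $|\chi(M)|$
cells of dimension $n$ to $V$.

3) When the rank of $\alpha$ is $1$, there is a locally trivial fibration
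$V\to S^1$ whose fiber is homotopy equivalent to a finite
$(n-1)$-dimensional CW complex.
\end{theo}

The proof shows that $\ve$ need only be less than all critical values of $f$
on $M$.

Write $G=\pi_1(M)$ and $\Lambda=\zz G$. Given a homomorphism $\xi:G\to\rr$, the
Novikov ring $\Nov$ consists of the formal sums
$\sum_{\gamma\in G}n_\gamma\gamma$, with $n_\gamma\in\zz$, which for each
$t\in\rr$ have only finitely many non-zero terms with $\xi(\gamma)\geq t$. The
Novikov homology is
$$
\wh H_*(M,\xi)=H_*\big(\Nov\otimes_\Lambda \mathcal S_*(\wi M)\big),
$$
where $\mathcal S_*(\wi M)$ denotes the singular chains of the universal
covering.

\begin{theo}[Kohno--Pajitnov]\label{t:nov}
If $\xi$ is positive, then $\wh H_n(M,\xi)$ is a free $\Nov$-module of rank
$|\chi(M)|$, and $\wh H_k(M,\xi)=0$ for all $k\neq n$.
\end{theo}

\section{The gradient field near $H$ and at infinity}
\label{s:grad}

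Fix a positive $\alpha$, and define on $M$
$$
h=\log f,\qquad \omega=\sum_j\alpha_j\frac{d\ell_j}{\ell_j}.
$$
The value $\omega_z$ of $\omega$ at $z$ is a complex linear form on $\cc^n$.
We have $dh=\Re\omega$, so $\|\grad h(z)\|=\|\omega_z\|$ in the Euclidean
metric. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its
first argument.

\begin{lemm}\label{l:limit}
Let $(z_k)$ be a sequence in $M$ with no accumulation point in $M$. After
passing to a subsequence, we can write $z_k=p_k+e_k$ so that $p_k\perp e_k$,
the $p_k$ converge to a point $p\in\cc^n$, and the limits
$$
a=\lim\omega_{z_k}(p_k-p),\qquad b=\lim\omega_{z_k}(e_k)
$$
exist, are finite, and are not both zero. If $f(z_k)$ is bounded, then
$a\neq0$.
\end{lemm}

\begin{proof}
Pass to a subsequence along which each $\ell_j(z_k)$ has a limit
$c_j\in\cc\cup\{\infty\}$. Let
$$
E=\{v\in\cc^n\mid d\ell_j(v)=0\text{ whenever }c_j\neq\infty\},
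$$
and write $z_k=p_k+e_k$ with $p_k\in E^\perp$ and $e_k\in E$. The functions
$\ell_j$ with $c_j\neq\infty$ satisfy $\ell_j(p_k)=\ell_j(z_k)\to c_j$, and
together they define an injective affine map on $E^\perp$. Hence $p_k$
converges to a point $p$, and $\ell_j(p)=c_j$ for these $j$. Now consider
$$
\frac{d\ell_j(p_k-p)}{\ell_j(z_k)}=\frac{\ell_j(p_k)-\ell_j(p)}{\ell_j(z_k)},
\qquad
\frac{d\ell_j(e_k)}{\ell_j(z_k)}=1-\frac{\ell_j(p_k)}{\ell_j(z_k)}.
$$
The first expression equals $1$ if $c_j=0$, and tends to $0$ otherwise. The
second tends to $1$ if $c_j=\infty$, and equals $0$ otherwise. Therefore
$$
a=\sum_{c_j=0}\alpha_j,\qquad b=\sum_{c_j=\infty}\alpha_j.
$$
If $a=b=0$, then all $c_j$ are finite and non-zero. As $\cA$ is essential, this
gives $E=0$ and $z_k\to p\in M$, which was excluded. If $a=0$ and $b>0$, then
$f(z_k)\to\infty$.
\end{proof}

\begin{prop}\label{p:tame}
Let $A>0$.

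1) The set $Z=\{z\in M\mid\omega_z=0\}$ is compact.

2) The set $\{z\in M\mid f(z)\leq A,\ \|\omega_z\|\leq1\}$ is compact.

3) There is $R>0$ such that the forms $\omega_z$ and $\langle\cdot,z\rangle$
are linearly independent over $\cc$ for all $z\in M$ with $f(z)\leq A$ and
$\|z\|\geq R$.
\end{prop}

\begin{proof}
The sets in 1) and 2) are closed in $M$. If one of them were not compact, it
would contain a sequence as in Lemma \ref{l:limit}. In the first case we would
get $a=b=0$. In the second we would get $a=0$ with $f(z_k)$ bounded. Both
contradict the lemma.

If 3) fails, there are $z_k\in M$ with $\|z_k\|\to\infty$, $f(z_k)\leq A$ and
$\omega_{z_k}=\mu_k\langle\cdot,z_k\rangle$, where $\mu_k\in\cc$. By 2) we have
$|\mu_k|\,\|z_k\|>1$ for large $k$. Apply the lemma. Since $p_k$ is bounded,
$$
|\omega_{z_k}(e_k)|=|\mu_k|\,\|e_k\|^2\geq
\frac{\|z_k\|^2-\|p_k\|^2}{\|z_k\|}\longrightarrow\infty .
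$$
This contradicts the finiteness of $b$.
\end{proof}

For integer weights, 3) is \cite[Theorem 2.1]{Dimca}.

\section{The homotopy type of $M$}
\label{s:type}

Here we prove parts 1) and 2) of Theorem \ref{t:type}. Since $Z$ is compact,
every sufficiently small $\ve>0$ satisfies $f>\ve$ on $Z$. Fix such an $\ve$.
Then $V$ is a regular level set, so it is a smooth $(2n-1)$-manifold bounding
$N$. It is closed in $\cc^n$.

The function $h$ need not be proper. The following lemma, which is the usual
Palais--Smale argument, takes the place of properness.

\begin{lemm}\label{l:product}
Let $u:M\to\rr$ be a smooth function equal to $h$ outside a compact set. Let
$I\subset\rr$ be an interval containing no critical value of $u$, and let
$t_0\in I$. Then $u^{-1}(I)$ is homeomorphic to $u^{-1}(t_0)\times I$, with $u$
corresponding to the projection onto $I$.
\end{lemm}

\begin{proof}
Along the vector field $y=\grad u/\|\grad u\|^2$ the function $u$ grows with
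unit speed. Let $J\subset I$ be a compact interval. Since $u-h$ is bounded, the
set $u^{-1}(J)$ is closed in $\cc^n$ and $f$ is bounded on it. By part 2) of
Proposition \ref{p:tame}, we have $\|y\|\leq1$ outside a compact part of this
set. So $y$ is bounded on $u^{-1}(J)$, and no trajectory can run into $H$ or to
infinity while $u$ stays in $J$. Hence every trajectory in $u^{-1}(I)$ meets
all the levels in $I$, and the flow gives the homeomorphism.
\end{proof}

Taking $u=h$, we see that
$$
L=\{z\in M\mid f(z)\leq\ve\}\cong V\times(-\infty,\log\ve].
$$
Thus $L$ deformation retracts onto $V$, and $M$ onto $N$. This proves 1).

\begin{lemm}\label{l:morse}
There is a Morse function $g:M\to\rr$, equal to $h$ outside a compact set, such
that $\{g\leq\log\ve\}=L$. Its critical points are finite in number, lie
outside $L$, and have index $n$.
\end{lemm}

\begin{proof}
Choose a smooth function $\theta$ with compact support $K\subset M\setminus L$,
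equal to $1$ on an open set $U\supset Z$. By Sard's theorem the map
$M\to(\cc^n)^*$, $z\mapsto\omega_z$, has arbitrarily small regular values. For
such a linear form $\lambda$ put
$$
g=h-\theta\cdot\Re\lambda .
$$
We have $h>\log\ve$ on $K$, and $dh\neq0$ on the compact set $K\setminus U$. If
$\lambda$ is small, the same is true of $g$. Then $\{g\leq\log\ve\}=L$, and all
critical points of $g$ lie in $U$.

On $U$ we have $dg=\Re(\omega-\lambda)$. So $g$ is locally the real part of a
holomorphic function, whose critical points are non-degenerate because
$\lambda$ is a regular value. The real part of a non-degenerate complex
quadratic form on $\cc^n$ has signature $(n,n)$, so the critical points of $g$
are non-degenerate of index $n$. They form a closed discrete subset of $K$,
which is finite.
\end{proof}

Next we find a compact part of $V$ that carries its homotopy type. Denote by
$\eta$ the restriction of $\Im\omega$ to $V$.

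\begin{lemm}\label{l:core}
For large $R$ the set $X=\{z\in V\mid\|z\|\leq R\}$ is a compact manifold,
possibly with boundary, and a deformation retract of $V$. There is a complete
smooth vector field $w$ on $V$, tangent to $\partial X$, with $\eta(w)=-1$.
Moreover, $\chi(X)=0$.
\end{lemm}

\begin{proof}
Take $R$ as in Proposition \ref{p:tame} for $A=\ve$, and put $\rho(z)=\|z\|^2$.
A complex linear form is determined by its real part. Hence $\Re\omega_z$ and
$\Im\omega_z$ are linearly independent over $\rr$ for all $z\in V$. If also
$\|z\|\geq R$, then so are the three forms
$$
\Re\omega_z,\qquad\Im\omega_z,\qquad d\rho_z=2\Re\langle\cdot,z\rangle .
$$
Since $T_zV=\Ker\Re\omega_z$, the form $\eta$ has no zeros, and $\eta$ and
$d\rho|_V$ are independent wherever $\rho\geq R^2$.

In particular the proper function $\rho|_V$ has no critical values in
$[R^2,\infty)$, which gives the first claim. A partition of unity yields a
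vector field $w$ with $\eta(w)=-1$ everywhere and $d\rho(w)=0$ wherever
$\rho\geq R^2$. Each trajectory stays in $X$ or in a level set of $\rho|_V$.
These sets are compact, so $w$ is complete. Finally, $w$ has no zeros, so
$\chi(\partial X)=0$ by the Poincar\'e--Hopf theorem. As $\dim X$ is odd,
$\chi(X)=\frac12\chi(\partial X)=0$.
\end{proof}

We can now prove 2). Recall the two basic theorems of Morse theory
\cite[Theorems 3.1, 3.2 and Remark 3.3]{Milnor}. A sublevel set deformation
retracts onto a lower one across an interval of regular values, and passing a
critical level attaches a $k$-cell for each critical point of index $k$. The
first theorem assumes compactness. The proof of the second uses compactness
only to apply the first to a function which differs from the given one on a
compact set. For $g$ and all such modifications of $g$, the first theorem holds
by Lemma \ref{l:product}. So both theorems apply to $g$. The same lemma shows
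that $M$ deformation retracts onto $\{g\leq t\}$ when $t$ exceeds all critical
values.

Let $\nu$ be the number of critical points of $g$. Starting from $L\simeq V$,
and using \cite[Lemmas 3.6, 3.7]{Milnor} as usual, we extend the inclusion
$V\subset M$ to a homotopy equivalence
$$
V\cup(\nu\text{ cells of dimension }n)\longrightarrow M .
$$
Triangulate $X$. The attaching maps are defined on $(n-1)$-spheres. They can
therefore be deformed off the other $n$-cells into $V$, and then into the
$(n-1)$-skeleton of $X$. We obtain a finite CW complex $Y$ and a homotopy
equivalence
\begin{equation}\label{f:model}
Y=X\cup(\nu\text{ cells of dimension }n)\longrightarrow M
\end{equation}
extending the inclusion of $X$. Hence $\chi(M)=\chi(X)+(-1)^n\nu=(-1)^n\nu$, so
$\nu=|\chi(M)|$. Since $N\simeq M$, this proves 2).

\section{The Novikov homology of $V$ and $M$}
\label{s:homology}

It remains to prove part 3) of Theorem \ref{t:type} and Theorem \ref{t:nov}.
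Both use the flow $\varphi_t$ of $w$, which preserves $X$.

Define $\xi:G\to\rr$ by
\begin{equation}\label{f:xi}
\xi(\gamma)=\frac1{2\pi}\int_\gamma\Im\omega .
\end{equation}
Its value on the meridian of $H_j$ is $\alpha_j$. The meridians generate
$H_1(M)$, so every positive homomorphism arises in this way from a positive
$\alpha$. Let $q:\wi M\to M$ be the universal covering, and choose
$F:\wi M\to\rr$ with $2\pi\,dF=q^*\Im\omega$. Then
$F(\gamma x)=F(x)+\xi(\gamma)$. Lift the triangulation of $X$ to
$\bar X=q^{-1}(X)$, and let $C_*$ be the simplicial chain complex of $\bar X$.
It is free and finitely generated over $\Lambda$. The next proposition says
that $X$, and hence $V$, has no homology with coefficients in $\Nov$.

\begin{prop}\label{p:acyclic}
The complex $\Nov\otimes_\Lambda C_*$ is acyclic.
\end{prop}

\begin{proof}
Choose one lift of each simplex of $X$. These lifts form a basis of $C_*$, and
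on all of them $|F|\leq D$ for some constant $D$. Then $F$ varies by at most
$2D$ on any simplex of $\bar X$.

Lift the flow to $\bar X$, and let $\bar\varphi$ be its map at time
$t=2\pi(4D+1)$. It is $G$-equivariant, and $F\circ\bar\varphi=F-4D-1$. Take a
simplicial approximation of $\varphi_t|_X$, defined on a subdivision of $X$,
and lift the linear homotopy joining the two maps. This gives a cellular map
$\psi:\bar X\to\bar X$, equivariantly homotopic to the identity, such that
$\psi(x)$ and $\bar\varphi(x)$ always lie in a common simplex. Thus
$$
F\circ\psi\leq F-2D-1 .
$$
The induced map $T:C_*\to C_*$ is chain homotopic to the identity over
$\Lambda$. Let $\sigma,\tau$ be basis simplices, and suppose that $\gamma\tau$
occurs in $T\sigma$. Then $\psi(x)\in\gamma\tau$ for some $x\in\sigma$, whence
$$
\xi(\gamma)-D\leq F(\psi(x))\leq -D-1 .
$$
So $\xi(\gamma)\leq-1$. The matrix entries of $T^r$ are therefore supported in
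$\{\xi\leq-r\}$, and $\sum_{r\geq0}T^r$ is an inverse of $1-T$ over $\Nov$. The
chain map $1-T$ of $\Nov\otimes_\Lambda C_*$ is both invertible and
null-homotopic, so the homology is zero.
\end{proof}

\begin{proof}[Proof of part 3) of Theorem \ref{t:type}]
Write $\alpha_j=s\,d_j$ with $s>0$ and positive integers $d_j$, and put
$P=\prod_j\ell_j^{d_j}$. Then $V=\{|P|=\ve^{1/s}\}$ and $\omega=s\,dP/P$. The
equation $\eta(w)=-1$ gives
$$
P(\varphi_t(z))=e^{-it/s}P(z).
$$
So the flow provides local trivializations of the map $P$ from $V$ to the
circle of radius $\ve^{1/s}$.

A fiber $W$ is a closed complex submanifold of $\cc^n$ of dimension $n-1$, with
$T_zW=\Ker\omega_z$. By the theorem of Andreotti and Frankel
\cite[Theorem 6.6 and proof of Theorem 7.2]{Milnor}, for almost every
$z_0\in\cc^n$ the function $\|z-z_0\|^2$ is a proper Morse function on $W$ with
all indices at most $n-1$. At a critical point $z$ the form
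$\langle\cdot,z-z_0\rangle$ vanishes on $\Ker\omega_z$, so it is a multiple of
$\omega_z$. Part 3) of Proposition \ref{p:tame}, applied with $z_0$ as the
origin, shows that the critical points form a bounded, hence finite, set. Thus
$W$ is homotopy equivalent to a finite complex of dimension at most $n-1$.
Wedging on a disc, if necessary, makes the dimension exactly $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nov}]
Choose the positive vector $\alpha$ for which \eqref{f:xi} holds. By
\eqref{f:model}, the complex $\mathcal S_*(\wi M)$ is chain homotopy equivalent
over $\Lambda$ to the cellular complex of the universal covering of $Y$. The
latter contains $C_*$, and the quotient is the free module $\Lambda^\nu$ in
degree $n$. This short exact sequence splits in each degree, so it remains
exact after tensoring with $\Nov$. By Proposition \ref{p:acyclic} and the long
exact sequence, $\wh H_*(M,\xi)$ is $(\Nov)^\nu$ in degree $n$ and zero in all
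other degrees. We have already shown that $\nu=|\chi(M)|$.
\end{proof}

\begin{rema}
A lower bound for $\|\eta\|$ on $V$ would not by itself imply acyclicity. Let
$\kappa$ be a closed $1$-form on a closed surface $\Sigma$ of genus $2$. The
form $\kappa+dt$ has norm at least $1$ on the complete manifold
$\Sigma\times\rr$, yet its Novikov homology is non-zero, since
$\chi(\Sigma)\neq0$. So the inverse limit argument of \cite[\S5]{KP} needs some
further control of $V$ at infinity. Here that control is supplied by the
compact invariant set $X$.
\end{rema}

\section{Non-essential arrangements}
\label{s:further}

The general case reduces to the essential one as in \cite[\S6]{KP}. Let $\cA$
be any non-empty arrangement. Its rank $l$ is the codimension of
$E_0=\bigcap_j\Ker d\ell_j$. The functions $\ell_j$ descend to
$\cc^n/E_0\cong\cc^l$, where they define an essential arrangement with
complement $M_0$. We have $M\cong M_0\times\cc^{n-l}$, and the projection to
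$M_0$ sends meridians to meridians. Applying Theorems \ref{t:type} and
\ref{t:nov} to $M_0$ gives the following.

\begin{theo}
Let $\cA$ have rank $l$. Up to homotopy, $M$ is obtained by attaching
$|\chi(M)|$ cells of dimension $l$ to a $(2l-1)$-manifold fibered over a
circle. For positive $\xi$, the module $\wh H_l(M,\xi)$ is free of rank
$|\chi(M)|$, and $\wh H_k(M,\xi)=0$ for $k\neq l$.
\end{theo}

\begin{thebibliography}{99}

\bibitem{BR}
R.~Bieri and B.~Renz,
\emph{Valuations on free resolutions and higher geometric invariants of groups},
Comment. Math. Helv. {\bf 63} (1988), 464--497.

\bibitem{Broughton}
S.~A.~Broughton,
\emph{Milnor numbers and the topology of polynomial hypersurfaces},
Invent. Math. {\bf 92} (1988), 217--241.

\bibitem{DSY}
G.~Denham, A.~Suciu and S.~Yuzvinsky,
\emph{Combinatorial covers and vanishing of cohomology},
arXiv:1411.7981.

\bibitem{Dimca}
A.~Dimca,
\emph{Hyperplane arrangements, M-tame polynomials and twisted cohomology},
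arXiv:math/0212248.

\bibitem{FW}
H.~Fan and J.~Wang,
\emph{Hodge theory of Novikov type Landau--Ginzburg models},
arXiv:2610.27517.

\bibitem{KP}
T.~Kohno and A.~Pajitnov,
\emph{Circle-valued Morse theory for complex hyperplane arrangements},
Forum Math. {\bf 27} (2015); arXiv:1101.0437.

\bibitem{LMW}
Y.~Liu, L.~Maxim and B.~Wang,
\emph{Topology of subvarieties of complex semi-abelian varieties},
arXiv:1706.07491.

\bibitem{Milnor}
J.~Milnor,
Morse Theory,
Annals of Mathematics Studies {\bf 51}, Princeton University Press, 1963.

\bibitem{OT}
P.~Orlik and H.~Terao,
\emph{The number of critical points of a product of powers of linear functions},
Invent. Math. {\bf 120} (1995), 1--14.

\bibitem{PS}
R.~Palais and S.~Smale,
\emph{A generalized Morse theory},
Bull. Amer. Math. Soc. {\bf 70} (1964), 165--172.

\bibitem{Sikorav}
J.-Cl.~Sikorav,
\emph{Points fixes de diff\'eomorphismes symplectiques, intersections de
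sous-vari\'et\'es lagrangiennes, et singularit\'es de un-formes ferm\'ees},
Th\`ese d'\'Etat, Universit\'e Paris-Sud, Orsay, 1987.

\end{thebibliography}
\end{document}
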